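\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\dist}{dist}

\title{Exact Prescribed-Time Tracking in Time-Varying Convex Optimization under Slater's Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we show that the solution of a time-varying convex program can be tracked with zero error after any prescribed time, from any initial point. We assume Slater's condition, a positive definite Hessian of the objective, and data with locally Lipschitz time derivatives. We do not need independent active gradients, strict complementarity, or any bound on the multipliers. The result has two ingredients: (\emph{i}) an energy estimate showing that the optimal trajectory, which need not be Lipschitz, has a locally square-integrable velocity, and (\emph{ii}) a prediction-correction system that reaches this trajectory in fixed time and stays on it. A planar quadratic program shows that the exponent two is optimal, and that under any weaker modulus of continuity for the time derivatives exact tracking can be impossible for every differential equation. For such rougher data we still remove the multiplier hypothesis from the interior-point theorem of Fazlyab, Paternain, Preciado, and Ribeiro, and obtain a sharp error bound.
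\end{abstract}

\section{Introduction}

Optimization problems whose data change continuously arise in robotics, power systems, and signal processing, and dynamical systems are a natural tool for following their solutions \cite{survey}. For problems with inequality constraints, Fazlyab, Paternain, Preciado, and Ribeiro \cite{FPPR} combined a Newton correction and a prediction term with a logarithmic barrier and an exponentially decaying slack. Their main result \cite[Theorem 1]{FPPR} states that the tracking error tends to zero if the objective is uniformly strongly convex, Slater's condition holds, and the optimal multipliers grow more slowly than every exponential. The method has since been extended to networks \cite{SunRen} and to uncertain predictions \cite{KimHov}.

It is natural to ask whether the error can be made exactly zero after a deadline. The results that we know of in this direction impose nondegeneracy conditions. The closest one is the fixed-time primal-dual system of Raveendran, Mahindrakar, and Vaidya \cite{RMV}. Among other things, it assumes a uniformly bounded Hessian of the Lagrangian and the linear independence constraint qualification (LICQ) at almost every time. The finite-time result of \cite{Tan} also uses LICQ. Under Slater's condition, the method of \cite{Gkesoulis} attains a positive tolerance by a deadline, for time-invariant problems.

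The obstacle is the regularity of the optimal trajectory, since a curve must be absolutely continuous in order to solve a differential equation. For $C^2$ data satisfying LICQ, the optimal trajectory is locally Lipschitz \cite{Subotic}. Under Slater's condition alone, Robinson \cite{Robinson} showed that the solution of a parametric quadratic program need not be locally Lipschitz. The properties established in this setting are H\"older continuity, directional differentiability, and a Lipschitz estimate centered at each point; see Mestres, Allibhoy, and Cort\'es \cite{MAC}. These properties do not imply finite length.

In this paper, we settle the question under Slater's condition. We prove that the optimal trajectory has finite energy on bounded intervals whenever the time derivatives of the data are locally Lipschitz (Theorem \ref{thm:energy}). We then construct a feedback law that tracks the optimal trajectory exactly whenever it is absolutely continuous (Theorem \ref{thm:feedback}). The law uses only the data and their derivatives at the current state and time, and requires no problem constants. Combined with an interior-point phase, it gives a system whose solution is unique, has finite energy on bounded intervals, and is optimal from a prescribed time on (Theorem \ref{thm:main}).

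Section \ref{sec:problem} states the problem and the assumptions. Section \ref{sec:energy} gives the energy estimate, Section \ref{sec:ipm} the interior-point phase, and Section \ref{sec:exact} the feedback law and the main theorem. The examples in Section \ref{sec:examples} show that the results are sharp. Section \ref{sec:conclusions} concludes, and the longer proofs are in the Appendix.

\medskip\noindent{\it Notation.} We write $\R_+=[0,\infty)$ and $[p]=\{1,\dots,p\}$. Vector norms are Euclidean, matrix norms are the induced ones, and $A^+=A^\top(AA^\top)^{-1}$. The symbols $\nabla_xf$, $\nabla_{xx}f$, and $\nabla_{xt}f$ denote the gradient, the Hessian, and $\partial_t\nabla_xf$. The space $H^1(I)$ consists of the absolutely continuous curves $u$ with finite \emph{energy} $\int_I\|\dot u\|^2dt$. A \emph{solution} of a differential equation is a locally absolutely continuous curve that satisfies it almost everywhere. We denote the upper right Dini derivative by $D^+$, and recall that a continuous function with $D^+\le0$ on an interval is nonincreasing there.

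\section{Problem statement}\label{sec:problem}

For $t\in\R_+$, consider the program
\begin{equation}\label{eq:problem}
x^\star(t):=\argmin_{x\in\R^n}\ f_0(x,t)\quad\text{s.t.}\quad f_i(x,t)\le0,\ i\in[p],\qquad A(t)x=b(t),
\end{equation}
where $A(t)\in\R^{q\times n}$, and denote its optimal value by $v(t)$. Given $T>0$, we seek a dynamical system whose state satisfies $x(t)=x^\star(t)$ for all $t\ge T$. We use the following assumptions.

\begin{assumption}[Smoothness and convexity]\label{as:1}\normalfont
For $0\le i\le p$, the maps $f_i$ and $\nabla_xf_i$ are $C^1$ in $(x,t)$, and $f_i(\cdot,t)$ is convex. The maps $A$ and $b$ are $C^1$.
\end{assumption}

\begin{assumption}[Curvature]\label{as:2}\normalfont
We have $\nabla_{xx}f_0(x,t)\succ0$ for all $(x,t)$, and the minimum in \eqref{eq:problem} is attained for every $t$.
\end{assumption}

\begin{assumption}[Slater's condition]\label{as:3}\normalfont
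For every $t$, the matrix $A(t)$ has rank $q$, and there is a point $x^\dagger$, which may depend on $t$, with $A(t)x^\dagger=b(t)$ and $f_i(x^\dagger,t)<0$ for all $i\in[p]$.
\end{assumption}

\begin{assumption}[Lipschitz time derivatives]\label{as:4}\normalfont
The maps $\partial_tf_i$ for $0\le i\le p$, $\dot A$, and $\dot b$ are locally Lipschitz.
\end{assumption}

Assumption \ref{as:1} provides the regularity that makes the vector field of \cite{FPPR} continuous. Assumptions \ref{as:2} and \ref{as:3} are weaker than their counterparts there, since nothing is uniform in $x$ or $t$. We drop the growth condition on the multipliers \cite[Assumption 5]{FPPR}, as well as the uniform bound on the inverse Karush-Kuhn-Tucker (KKT) matrix that \cite{FPPR} uses for equality constraints. Assumption \ref{as:4} holds for all $C^2$ data. It is not made in \cite{FPPR}, and we use it only for finite energy and exact tracking, both of which fail without it.

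Let $F(x,t):=(f_1,\dots,f_p,Ax-b)\in\R^{p+q}$, and let $J(x,t)$ be its Jacobian in $x$. Define the cones $K:=(-\infty,0]^p\times\{0\}^q$ and $Y:=\R_+^p\times\R^q$. For $y=(\lambda,\nu)\in Y$, the Lagrangian and the constraint violation are
\[
\cL(x,y,t):=f_0(x,t)+y^\top F(x,t),\qquad \vartheta(x,t):=\dist(F(x,t),K).
\]
Both are convex in $x$, and $y^\top F\le\|y\|\vartheta$. For $\mu\ge0$, we call $(x,y)\in\R^n\times Y$ a \emph{$\mu$-central pair at time $t$} if
\begin{equation}\label{eq:central}
\nabla_x\cL(x,y,t)=0,\qquad F(x,t)\in K,\qquad \lambda_if_i(x,t)=-\mu,\quad i\in[p].
\end{equation}
For $\mu=0$ these are the KKT conditions, so $x=x^\star(t)$, although $y$ need not be unique. For $\mu>0$ they characterize the minimizer of $f_0-\mu\sum_i\log(-f_i)$ subject to $Ax=b$.

\section{Prediction-Correction Methods for Exact Tracking}\label{sec:methods}

We first bound the energy of curves of central pairs. We then apply this bound to an interior-point trajectory that arrives at $x^\star(T)$, and to the optimal trajectory itself.

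\subsection{Energy of the Optimal Trajectory}\label{sec:energy}

The first lemma collects stability facts of a standard kind \cite{BS}, in the form needed here.

\begin{lemma}\label{lem:bounds}
Let Assumptions \ref{as:1}--\ref{as:3} hold, and let $I\subset\R_+$ be a compact interval.
\begin{enumerate}
\item[(a)] There are $\sigma>0$ and a compact set $Z$ such that, for all $t\in I$ and $y\in Y$, some $x^\circ\in Z$ satisfies $y^\top F(x^\circ,t)\le-\sigma\|y\|$.
\item[(b)] For every $C$, the set $\{(x,t)\in\R^n\times I: f_0\le C,\ \vartheta\le C\}$ is compact.
\item[(c)] A $\mu$-central pair exists for all $t,\mu\ge0$, is unique if $\mu>0$, and satisfies $0\le f_0(x,t)-v(t)\le p\mu$. For every $\bar\mu$, the central pairs with $t\in I$ and $\mu\le\bar\mu$ form a bounded set. The curve $x^\star$ is continuous.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}See Appendix \ref{ap:bounds}.\end{IEEEproof}

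Fix a compact interval $I$, a compact convex set $X\subset\R^n$, and a compact set $Y_0\subset Y$. Under Assumptions \ref{as:1}--\ref{as:4}, there are constants $m>0$, $\ell_1$, and $\ell_2$ such that, on $X\times Y_0\times I$,
\begin{equation}\label{eq:constants}
\lambda_{\min}(\nabla_{xx}f_0)\ge m,\qquad \|\nabla_{xt}\cL\|\le\ell_1,\qquad \partial_t\cL\ \text{is $\ell_2$-Lipschitz in } t.
\end{equation}

\begin{lemma}\label{lem:two}
Let Assumption \ref{as:1} and \eqref{eq:constants} hold. For $j=1,2$, let $(x_j,y_j)\in X\times Y_0$ be $\mu_j$-central at time $t_j\in I$. Put $\tau:=t_2-t_1\ge0$, $\Delta:=\|x_2-x_1\|$, and $w_j:=\partial_t\cL(x_j,y_j,t_j)$. Then
\begin{equation}\label{eq:two}
m\Delta^2\le p(\sqrt{\mu_2}-\sqrt{\mu_1})^2+\tau(w_2-w_1)+2\ell_1\tau\Delta+\ell_2\tau^2 .
\end{equation}
If $\tau=0$, only the first condition in \eqref{eq:constants} is needed.
\end{lemma}
\begin{IEEEproof}See Appendix \ref{ap:two}.\end{IEEEproof}

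For $\mu_1=\mu_2=0$, bounding $w_2-w_1$ by a constant gives the familiar H\"older estimate $\Delta=O(\sqrt\tau)$. Our observation is that, after division by $\tau$, this term telescopes along any partition of $I$, however irregular the multipliers are.

\begin{theorem}\label{thm:energy}
Let Assumptions \ref{as:1}--\ref{as:4} hold, let $I=[t_-,t_+]$, and let $\mu:I\to\R_+$ satisfy $\sqrt\mu\in H^1(I)$. For each $t\in I$, let $(x(t),y(t))$ be any $\mu(t)$-central pair, and put $w(t):=\partial_t\cL(x(t),y(t),t)$. Take the constants \eqref{eq:constants} on a set $X\times Y_0$ containing these pairs. Then $x\in H^1(I)$ and
\begin{equation}\label{eq:energy}
\int_I\|\dot x\|^2dt\le\frac2m\Big[w(t_+)-w(t_-)+p\int_I\Big(\frac{d\sqrt\mu}{dt}\Big)^2dt\Big]+\Big(\frac{4\ell_1^2}{m^2}+\frac{2\ell_2}m\Big)(t_+-t_-).
\end{equation}
In particular, taking $\mu\equiv0$, we have $x^\star\in H^1_{\rm loc}(\R_+)$.
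\end{theorem}
\begin{IEEEproof}
The set $X\times Y_0$ exists by Lemma \ref{lem:bounds}(c). We use the criterion of F.~Riesz \cite{Riesz}: a map $u$ belongs to $H^1(I)$ if and only if the sums $\sum_k\|u(t_{k+1})-u(t_k)\|^2/(t_{k+1}-t_k)$ are bounded over all partitions of $I$, and their supremum then equals the energy of $u$. Since $2\ell_1\tau\Delta\le m\Delta^2/2+2\ell_1^2\tau^2/m$, inequality \eqref{eq:two} gives, for $\tau>0$,
\[
\frac{\Delta^2}\tau\le\frac2m\Big[w_2-w_1+p\frac{(\sqrt{\mu_2}-\sqrt{\mu_1})^2}{\tau}\Big]+\Big(\frac{4\ell_1^2}{m^2}+\frac{2\ell_2}m\Big)\tau .
\]
Sum over a partition, and apply the criterion first to $\sqrt\mu$ and then to $x$.
\end{IEEEproof}

\subsection{Interior-Point Method with a Prescribed Deadline}\label{sec:ipm}

We modify the method of \cite{FPPR} by a homotopy that removes every effect of the initial point $x_0\in\R^n$ by time $T$. Let $\mathcal T$ be $[0,T)$ or $\R_+$, and let the barrier parameter $c:\mathcal T\to(0,\infty)$ be $C^1$ and nondecreasing. Put
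\[
\rho(t):=\max\{1-t/T,0\}^2,\qquad e:=A(0)^+\big(A(0)x_0-b(0)\big),
\]
and choose $s_0\ge0$ with $s_0>f_i(x_0-e,0)$ for all $i\in[p]$. The \emph{shifted problem} has the matrix $A$ and the data
\begin{equation}\label{eq:shift}
\begin{gathered}
\tilde f_0(x,t):=f_0(x,t)+\rho(t)\big(\tfrac12\|x-x_0\|^2-\xi^\top x\big),\\
\tilde f_i(x,t):=f_i(x-\rho(t)e,t)-\rho(t)s_0,\qquad \tilde b(t):=b(t)+\rho(t)A(t)e,
\end{gathered}
\end{equation}
where
\[
\xi:=\nabla_xf_0(x_0,0)+\frac1{c(0)}\sum_{i=1}^p\frac{\nabla_xf_i(x_0-e,0)}{s_0-f_i(x_0-e,0)} .
\]
It coincides with \eqref{eq:problem} for $t\ge T$. With $z=(x,\nu)$, define
\[
\Psi(z,t):=\tilde f_0(x,t)-\frac1{c(t)}\sum_{i=1}^p\log(-\tilde f_i(x,t))+\nu^\top\big(A(t)x-\tilde b(t)\big).
\]
We apply the prediction-correction dynamics of \cite{FPPR} to $\Psi$, with any gain $\alpha>0$:
\begin{equation}\label{eq:ipm}
\dot z=-(\nabla_{zz}\Psi)^{-1}\big[\alpha\nabla_z\Psi+\nabla_{zt}\Psi\big],\qquad z(0)=(x_0,0).
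\end{equation}
Here $\nabla_{zt}\Psi$ includes the variation of $c$ and $\rho$.

\begin{proposition}\label{prop:ipm}
Under Assumptions \ref{as:1}--\ref{as:3}, the following hold.
\begin{enumerate}
\item[(a)] System \eqref{eq:ipm} has a unique solution, defined on all of $\mathcal T$. At every time, $x(t)$ is the primal part of the $1/c(t)$-central pair of the shifted problem.
\item[(b)] If $\mathcal T=\R_+$ and $t\ge T$, then $x(t)$ is strictly feasible for \eqref{eq:problem} and $f_0(x(t),t)-v(t)\le p/c(t)$. If moreover $f_0(\cdot,t)$ is $m$-strongly convex, then
\begin{equation}\label{eq:rate}
\|x(t)-x^\star(t)\|\le\sqrt{\frac p{m\,c(t)}} .
\end{equation}
\item[(c)] If Assumption \ref{as:4} also holds, then for every $t_1<\infty$ there is a constant $C$, which depends on $c$ only through $c(0)$, such that
\[
\int_0^t\|\dot x\|^2ds\le C\Big[1+\int_0^t\Big(\frac{d}{ds}c^{-1/2}\Big)^2ds\Big]\qquad\text{for all } t\in\mathcal T\cap[0,t_1].
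\]
\end{enumerate}
\end{proposition}
\begin{IEEEproof}See Appendix \ref{ap:ipm}.\end{IEEEproof}

\begin{remark}[Comparison with the Exponential Slack]\normalfont
With $c(t)\to\infty$, part (b) gives the conclusion of \cite[Theorem 1]{FPPR} at any desired rate, with no condition on the multipliers and without Assumption \ref{as:4}. The gap $p/c$ is the classical one \cite[Chapter 11]{BV}, and \eqref{eq:rate} is an equality for $f_0=m\|x\|^2/2$ and $f_i=-x_i$. The exponential slack $s_0e^{-at}$ of \cite{FPPR} does require an extra hypothesis. For $f_0=(x-1)^2/2$ and $f_1=e^{-2at}x$, the relaxed constraint is $x<s_0e^{at}$, so that method converges to $1$ although $x^\star\equiv0$.
\end{remark}

\subsection{Exact Tracking}\label{sec:exact}

A barrier keeps the state away from the boundary, so staying on $x^\star$ calls for a different vector field. We build it from a merit function. Let $\varphi(y):=\sqrt{1+\|y\|^2}$, and define
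\begin{equation}\label{eq:W}
W(x,y,t):=\tfrac12\|\nabla_x\cL(x,y,t)\|^2-y^\top F(x,t)+\varphi(y)\vartheta(x,t),\qquad V(x,t):=\min_{y\in Y}W(x,y,t).
\end{equation}
This is a smooth convex problem in $y$, formed from function values and gradients at $(x,t)$. The \emph{correction direction} is $d(x,t):=-\nabla_x\cL(x,y,t)$, where $y$ is any minimizer.

At feasible points, $V$ is the gap function with linearized constraints of Taji and Fukushima \cite{TF}, and $d$ is the safe gradient field of Allibhoy and Cort\'es \cite{AC}. We add the term $\varphi\vartheta$ so that $d$ decreases $V$ at infeasible points too, without a penalty parameter or a known curvature bound. Define also
\begin{equation}\label{eq:MgB}
\begin{gathered}
M:=\max\{\varphi(y):y\in Y,\ W(x,y,t)\le V(x,t)+1\},\qquad
\gamma:=\min\Big\{2\lambda_{\min}(\nabla_{xx}f_0),\frac1{2M^2}\Big\},\\
B:=M\Big[\|d\|\big(\|\nabla_{xt}f_0\|+\|\partial_tJ\|\big)+2\|\partial_tF\|\Big].
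\end{gathered}
\end{equation}

\begin{lemma}\label{lem:merit}
Under Assumptions \ref{as:1}--\ref{as:3}, the functions $V$, $d$, $M$, $\gamma$, and $B$ are well defined and continuous on $\R^n\times\R_+$, with $\gamma>0$ and $V\ge\|d\|^2/2$. We have $V(x,t)=0$ if and only if $x=x^\star(t)$. If a curve has velocity $\dot x=k\,d(x,t)$ at time $t$, where $k\ge0$, then at that time
\begin{equation}\label{eq:decrease}
D^+V\le-k\gamma V+B .
\end{equation}
\end{lemma}
\begin{IEEEproof}See Appendix \ref{ap:merit}.\end{IEEEproof}

Next we define the prediction, which is used only at points $x=x^\star(t)$. For $\cB\subset[p]$, let $F_\cB$ consist of the functions $f_i$, $i\in\cB$, together with $Ax-b$, and let $J_\cB$ be its Jacobian. Call $\cB$ a \emph{basis at time $t$} if, at $(x^\star(t),t)$, we have $F_\cB=0$, the matrix $J_\cB$ has full row rank, and some KKT multiplier $y$ has $\lambda_i=0$ for $i\notin\cB$. The rank condition makes this multiplier unique. Take the first basis in a fixed ordering of the subsets of $[p]$, and define the \emph{prediction} $\pi(t)\in\R^n$ by
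\begin{equation}\label{eq:pred}
\begin{bmatrix}\nabla_{xx}\cL&J_\cB^\top\\J_\cB&0\end{bmatrix}
\begin{bmatrix}\pi\\ \pi'\end{bmatrix}
=-\begin{bmatrix}\nabla_{xt}\cL\\ \partial_tF_\cB\end{bmatrix}.
\end{equation}
This is the equality-constrained prediction of \cite{FPPR}, applied to the basis. The basis may change infinitely often in a bounded interval, but the next lemma shows that this does no harm.

\begin{lemma}\label{lem:pred}
Under Assumptions \ref{as:1}--\ref{as:3}, $\pi(t)$ is well defined for every $t$. It equals $\dot x^\star(t)$ at all but countably many of the times at which $x^\star$ is differentiable.
\end{lemma}
\begin{IEEEproof}See Appendix \ref{ap:pred}.\end{IEEEproof}

Following the design principles of sliding-mode and fixed-time control \cite{Utkin,Polyakov}, we propose the dynamical system
\begin{equation}\label{eq:feedback}
\dot x=\begin{cases}
\dfrac{(1+V)^2/T+B}{\gamma V}\;d(x,t),& V(x,t)>0,\\[2mm]
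\pi(t),& V(x,t)=0.
\end{cases}
\end{equation}
A curve that is not locally absolutely continuous solves no differential equation. The next theorem says that this is the only obstruction to exact tracking.

\begin{theorem}\label{thm:feedback}
Let Assumptions \ref{as:1}--\ref{as:3} hold, and suppose that $x^\star$ is locally absolutely continuous. For every $(x_0,t_0)\in\R^n\times\R_+$, system \eqref{eq:feedback} has a solution with $x(t_0)=x_0$. Every such solution extends to $[t_0,\infty)$ and satisfies
\[
x(t)=x^\star(t)\qquad\text{for all } t\ge t_0+\frac{V_0}{1+V_0}\,T,\qquad\text{where } V_0:=V(x_0,t_0).
\]
In particular, $x^\star$ is the only solution starting at $x^\star(t_0)$.
\end{theorem}
\begin{IEEEproof}See Appendix \ref{ap:feedback}.\end{IEEEproof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{as:1}--\ref{as:4} hold, and let $T>0$, $c_0>0$, and $x_0\in\R^n$ be arbitrary. Run \eqref{eq:ipm} on $[0,T)$ with $c(t)=c_0(1-t/T)^{-2}$, and continue $x$ by \eqref{eq:feedback} on $[T,\infty)$. The resulting trajectory exists, is unique, belongs to $H^1_{\rm loc}(\R_+)$, and satisfies
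\[
x(t)=x^\star(t)\qquad\text{for all } t\ge T .
\]
If the state is reset to an arbitrary point at a time $t_0\ge T$, then solutions still exist for all later times, and each of them equals $x^\star$ on $[t_0+T,\infty)$.
\end{theorem}
\begin{IEEEproof}
The function $c^{-1/2}$ is affine. By Proposition \ref{prop:ipm}(a) and (c), the solution on $[0,T)$ is unique and $x$ has finite energy there, so $x(t)$ has a limit as $t\uparrow T$. By Lemma \ref{lem:bounds}(c), applied to the shifted problem, the associated multipliers are bounded. Since $1/c(t)\to0$ and $\rho(T)=0$, passing to the limit in \eqref{eq:central} along a subsequence shows that this limit is $x^\star(T)$. Theorem \ref{thm:energy} gives $x^\star\in H^1_{\rm loc}(\R_+)$. Hence Theorem \ref{thm:feedback} applies, and it yields the remaining claims.
\end{IEEEproof}

\begin{remark}[Continuous Implementation]\normalfont
The field \eqref{eq:feedback} can be unbounded near $x^\star$, and Section \ref{sec:qp} shows that this is unavoidable. To obtain a continuous field, replace the denominator by $\gamma\max\{V,\varepsilon\}$, with $0<\varepsilon\le1$, and use the first line of \eqref{eq:feedback} everywhere. By \eqref{eq:decrease}, we then have $V\le\max\{V_0,1\}$ at all times and $V\le\varepsilon$ from time $t_0+T$ on. Step 2 of Appendix \ref{ap:feedback}, with $\max\{V_0,1\}$ in place of $V_0$, bounds the solutions on compact intervals uniformly in $\varepsilon$. Since $V$ is continuous and vanishes only on the optimal trajectory, the solutions converge to $x^\star$ locally uniformly on $[t_0+T,\infty)$ as $\varepsilon\to0$. This needs only Assumptions \ref{as:1}--\ref{as:3}.
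\end{remark}

\begin{remark}[Computing the Gain]\normalfont
The proofs remain valid if $M$ is replaced by any larger continuous function. One choice is $1+\sum_j\max|y_j|$, where each maximum is over the set in \eqref{eq:MgB}. It is obtained from at most $2(p+q)$ convex programs.
\end{remark}

\section{Examples}\label{sec:examples}

In Subsection \ref{sec:qp}, we show that Assumption \ref{as:4} and the exponent in Theorem \ref{thm:energy} are optimal. In Subsection \ref{sec:other}, we show that Assumptions \ref{as:2} and \ref{as:3} cannot be dropped. All the examples are periodic, so a later deadline does not help.

\subsection{A Degenerate Quadratic Program}\label{sec:qp}

Let $\delta\ge0$ and $g$ be $1$-periodic $C^1$ functions with $|g|\le1$. Consider the following planar problem, which exploits nearly dependent constraints in the spirit of \cite{Robinson}:
\begin{equation}\label{eq:qp}
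\min_{x\in\R^2}\ \tfrac12x_1^2+\tfrac12(x_2-1)^2\quad\text{s.t.}\quad x_2+\delta(t)x_1-g(t)\le0,\qquad x_2-\delta(t)x_1+g(t)\le0 .
\end{equation}
The objective is $1$-strongly convex, and $(0,-2)$ is a Slater point at all times. The multipliers are bounded, by periodicity and Lemma \ref{lem:bounds}(c). Thus every hypothesis of \cite[Theorem 1]{FPPR} holds.

\begin{proposition}\label{prop:sharp}
Consider problem \eqref{eq:qp}.
\begin{enumerate}
\item[(a)] Let $\omega:\R_+\to\R_+$ be concave and nondecreasing, with $\omega(0)=0$ and $\omega(s)/s\to\infty$ as $s\downarrow0$. There are $\delta$ and $g$ whose derivatives have modulus of continuity $O(\omega)$, and for which $x^\star$ has infinite length on every period.
\item[(b)] There are $\delta,g\in C^\infty$ for which $\int_0^1\|\dot x^\star\|^rdt=\infty$ for every $r>2$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}See Appendix \ref{ap:sharp}.\end{IEEEproof}

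In case (a), no solution of any differential equation agrees with $x^\star$ on a half-line. Hence ``Lipschitz'' in Assumption \ref{as:4} cannot be relaxed to H\"older, or to any other weaker modulus. In particular, exact tracking is impossible in general under the hypotheses of \cite{FPPR} alone.

In case (b), $x^\star$ is not Lipschitz on any period. Solutions of locally bounded vector fields, including Filippov solutions, are locally Lipschitz. Therefore no such field tracks $x^\star$ exactly, even with auxiliary states.

\subsection{Loss of Curvature or of Strict Feasibility}\label{sec:other}

Let $\psi(x):=xe^{-1/x^2}$ and $u(t):=S\sin(1/S)$, where $S=\sin\pi t$, both extended by continuity. Consider the unconstrained scalar problem with
\[
f_0(x,t)=\int_0^x\psi(s)\,ds-\psi(u(t))\,x .
\]
Each derivative of $u$ grows at most polynomially in $1/|S|$, while each derivative of $\psi$, evaluated at $u$, is $O(|S|^N)$ for every $N$. Hence $f_0\in C^\infty$. It is strictly convex and coercive in $x$, and its Hessian vanishes only at $x=0$. Nevertheless, $x^\star=u$ has infinite length on every period.

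Next, minimize $(x-1)^2/2$ subject to $x\sin\pi t\le0$, or subject to $x\sin\pi t=0$. Assumption \ref{as:3} fails only at integer times. At each of them $x^\star$ jumps between $0$ and $1$, so no continuous curve tracks it, even asymptotically.

\section{Conclusions}\label{sec:conclusions}

We have shown that Slater's condition, a positive definite Hessian, and locally Lipschitz time derivatives suffice to track the solution of a time-varying convex program exactly after any prescribed time. The underlying reason is that the optimal trajectory has finite energy on bounded intervals, whatever its active sets and multipliers do. The Lipschitz requirement and the energy exponent are both optimal. For the feedback law started away from the optimal trajectory, we have proved that all solutions converge in fixed time, but we do not claim uniqueness or finite energy during that transient. We have not analyzed discretizations.

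\appendix

\subsection{Proof of Lemma \ref{lem:bounds}}\label{ap:bounds}

By compactness, it suffices to prove the statements on a neighborhood of a given time $t_0$.

(a) Let $x^\dagger$ be a Slater point at $t_0$. For $\zeta\in\R^q$, put
\[
x^\circ(t,\zeta):=x^\dagger+A(t)^+\big(b(t)-A(t)x^\dagger+\zeta\big).
\]
This map is continuous, satisfies $Ax^\circ-b=\zeta$, and equals $x^\dagger$ at $(t_0,0)$. Hence there is $\sigma>0$ such that $f_i(x^\circ(t,\zeta),t)\le-\sigma$ for all $i\in[p]$ when $|t-t_0|\le\sigma$ and $\|\zeta\|\le\sigma$. Let $Z$ be the set of these points. Given $y=(\lambda,\nu)$, take $\zeta=-\sigma\nu/\|\nu\|$, or $\zeta=0$ if $\nu=0$. Then $y^\top F(x^\circ,t)\le-\sigma(\sum_i\lambda_i+\|\nu\|)\le-\sigma\|y\|$. Note also that $x^\circ(t,0)$ is feasible, so $v$ is bounded above near $t_0$.

(b) Let $\bar x:=x^\star(t_0)$ and $E(x,t):=\max\{f_0(x,t)-v(t_0),\vartheta(x,t)\}$. This function is continuous, and it is convex in $x$. The minimizer $\bar x$ is unique, so $E(\cdot,t_0)$ vanishes at $\bar x$ and is positive elsewhere. Hence there is $\eta>0$ such that, for $t$ near $t_0$, we have $E(\bar x,t)\le\eta$ and $E(x,t)\ge2\eta$ whenever $\|x-\bar x\|=1$. Convexity along rays from $\bar x$ gives
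\begin{equation}\label{eq:growth}
E(x,t)\ge\eta\|x-\bar x\|\qquad\text{for } \|x-\bar x\|\ge1,
\end{equation}
which proves (b).

(c) For $\mu=0$, multipliers exist by Slater's condition \cite[Chapter 5]{BV}. Let $\mu>0$. By \eqref{eq:growth}, $f_0(\cdot,t_0)$ grows at least linearly on the feasible set, while each concave function $-f_i(\cdot,t_0)$ is bounded above by an affine function. Thus $f_0-\mu\sum_i\log(-f_i)$ has compact sublevel sets in the strictly feasible set. It is strictly convex, so it has exactly one minimizer there. This minimizer determines $\lambda$, and it determines $\nu$ because $A$ has full row rank.

A central pair has $x$ minimizing $\cL(\cdot,y,t)$, with minimum value $f_0(x,t)-p\mu$. Comparison with $x^\star(t)$ and with the point $x^\circ$ of part (a) gives
\[
f_0(x,t)-p\mu\le v(t),\qquad f_0(x,t)-p\mu\le f_0(x^\circ,t)-\sigma\|y\| .
\]
The first inequality is the gap bound, and with (b) it bounds $x$. The second then bounds $y$. Finally, every limit point of KKT pairs as $t\to t_0$ is a KKT pair at $t_0$, so $x^\star(t)\to x^\star(t_0)$.

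\subsection{Proof of Lemma \ref{lem:two}}\label{ap:two}

Write $\cL_j:=\cL(x_j,y_j,t_j)$. The function $\cL(\cdot,y_1,t_1)$ is $m$-strongly convex on $X$ and stationary at $x_1$. Also, $\partial_t\cL$ is $\ell_1$-Lipschitz in $x$ on $X$. Therefore
\begin{align*}
\cL(x_2,y_1,t_2)&\ge\cL(x_2,y_1,t_1)+\tau\,\partial_t\cL(x_2,y_1,t_1)-\tfrac12\ell_2\tau^2\\
&\ge\cL_1+\tfrac12m\Delta^2+\tau w_1-\ell_1\tau\Delta-\tfrac12\ell_2\tau^2 .
\end{align*}
Exchanging the two pairs gives
\[
\cL(x_1,y_2,t_1)\ge\cL_2+\tfrac12m\Delta^2-\tau w_2-\ell_1\tau\Delta-\tfrac12\ell_2\tau^2 .
\]
Put $a_i:=-\lambda_{1,i}f_i(x_2,t_2)$ and $a_i':=-\lambda_{2,i}f_i(x_1,t_1)$. By \eqref{eq:central}, these numbers are nonnegative and $a_ia_i'=\mu_1\mu_2$, so $a_i+a_i'\ge2\sqrt{\mu_1\mu_2}$. The equality constraints hold at $(x_1,t_1)$ and at $(x_2,t_2)$. Hence
\[
\cL(x_2,y_1,t_2)+\cL(x_1,y_2,t_1)-\cL_1-\cL_2=\sum_{i=1}^p(\mu_1+\mu_2-a_i-a_i')\le p(\sqrt{\mu_2}-\sqrt{\mu_1})^2 .
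\]
Comparing this with the sum of the two lower bounds proves \eqref{eq:two}.

\subsection{Proof of Proposition \ref{prop:ipm}}\label{ap:ipm}

The function $\rho$ is $C^1$ with Lipschitz derivative. Hence the shifted problem satisfies Assumption \ref{as:1}, and it satisfies Assumption \ref{as:4} if \eqref{eq:problem} does. If $x^\dagger$ is a Slater point of \eqref{eq:problem} at time $t$, then $x^\dagger+\rho(t)e$ is one for the shifted problem. The objective $\tilde f_0$ is strongly convex for $t<T$, and the two problems agree for $t\ge T$. Thus Assumptions \ref{as:2} and \ref{as:3} hold as well.

(a) By Lemma \ref{lem:bounds}(c), for each $t\in\mathcal T$ the equation $\nabla_z\Psi(z,t)=0$ has exactly one solution $\hat z(t)$ in the domain of $\Psi$. The choices of $e$, $s_0$, and $\xi$ give $\hat z(0)=(x_0,0)$. The matrix $\nabla_{zz}\Psi$ is invertible on the whole domain, because its upper left block is positive definite and $A$ has full row rank. By the implicit function theorem, $\hat z$ is $C^1$, and differentiating $\nabla_z\Psi(\hat z(t),t)=0$ shows that it solves \eqref{eq:ipm}. Along any solution of \eqref{eq:ipm} we have $\frac d{dt}\nabla_z\Psi=-\alpha\nabla_z\Psi$, with zero initial value. Thus $\nabla_z\Psi\equiv0$, and the solution is $\hat z$.

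(b) For $t\ge T$, the point $x(t)$ belongs to the $1/c(t)$-central pair of \eqref{eq:problem}. Apply Lemma \ref{lem:bounds}(c), and then Lemma \ref{lem:two} with $\tau=0$, $\mu_1=0$, and $\mu_2=1/c(t)$.

(c) The shifted problem depends on $c$ only through $c(0)$. By Lemma \ref{lem:bounds}(c), all its central pairs with time in $[0,t_1]$ and $\mu\le1/c(0)$ lie in one compact set $X\times Y_0$. This set fixes the constants \eqref{eq:constants} and a bound on $|w|$. The claim follows from Theorem \ref{thm:energy} on $[0,t]$ with $\mu=1/c$.

\subsection{Proof of Lemma \ref{lem:merit}}\label{ap:merit}

Write $r:=\nabla_x\cL(x,y,t)$. Then $W$ is a sum of three nonnegative terms:
\begin{equation}\label{eq:split}
W=\tfrac12\|r\|^2+\big(\|y\|\vartheta-y^\top F\big)+\big(\varphi-\|y\|\big)\vartheta .
\end{equation}

\emph{Continuity.} Let $t$ lie in a compact interval $I$, and take $x^\circ\in Z$ from Lemma \ref{lem:bounds}(a). Convexity of $\cL$ in $x$ gives
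\[
f_0(x^\circ,t)-\sigma\|y\|\ge\cL(x^\circ,y,t)\ge f_0(x,t)+y^\top F(x,t)+r^\top(x^\circ-x).
\]
We have $y^\top F\ge\frac12\|r\|^2-W$ and $r^\top x^\circ\ge-\frac12\|r\|^2-\frac12\|x^\circ\|^2$. Let $C_I$ be the maximum of $f_0(x^\circ,t)+\frac12\|x^\circ\|^2$ over $Z\times I$. We obtain
\begin{equation}\label{eq:coercive}
\sigma\|y\|+f_0(x,t)-r^\top x\le W(x,y,t)+C_I .
\end{equation}
Since $\|r\|\le\sqrt{2W}$, the sublevel sets of $W(x,\cdot,t)$ in $Y$ are bounded, uniformly for $(x,t)$ in compact sets. Hence the minimum in \eqref{eq:W} is attained, $V$ is continuous, and the set of minimizers is locally bounded and has a closed graph.

The vector $r$ is affine in $y$, and $W$ is the sum of $\frac12\|r\|^2$ and a convex function of $y$. Therefore all minimizers have the same $r$. It follows that $d$ is well defined and continuous.

The sets $\{y\in Y:W\le V+1\}$ are also locally bounded with a closed graph, so $M$ is upper semicontinuous. By moving toward a minimizer, we can approximate any point of such a set by points with $W<V+1$. Each of these remains in the set for nearby $(x,t)$, so $M$ is lower semicontinuous. The claims about $\gamma$ and $B$ follow.

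By \eqref{eq:split}, $V\ge\|d\|^2/2$. Since $\varphi>\|y\|$, we have $V=0$ exactly when some $y\in Y$ gives $r=0$, $\vartheta=0$, and $y^\top F=0$. These are the KKT conditions.

\emph{Decrease.} Fix a minimizer $y$ at the current point, and put $\beta:=\|y\|/\varphi\in[0,1)$. Since $\varphi\le M$,
\begin{equation}\label{eq:beta}
1-\beta\ge\frac{1-\beta^2}2=\frac1{2\varphi^2}\ge\gamma .
\end{equation}
We have $-\nabla_yW=F+Jd-\vartheta y/\varphi$. Optimality over the cone $Y$ means that this vector lies in $K$ and is orthogonal to $y$. Hence
\begin{equation}\label{eq:opt}
\dist(F+Jd,K)\le\beta\vartheta,\qquad y^\top Jd=\beta\|y\|\vartheta-y^\top F .
\end{equation}
Along the curve, $\dot F=kJd+\partial_tF$. The function $\dist(\cdot,K)$ is convex and $1$-Lipschitz. Its directional derivative at $F$ is therefore sublinear, and in the direction $Jd$ it is at most $\dist(F+Jd,K)-\vartheta$. Consequently,
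\begin{equation}\label{eq:viol}
D^+\vartheta\le-k(1-\beta)\vartheta+\|\partial_tF\| .
\end{equation}
With $y$ frozen, $W(x(s),y,s)\ge V(x(s),s)$ for all $s$, with equality at $s=t$. Using \eqref{eq:opt}, \eqref{eq:viol}, and $\max\{1,\|y\|\}\le\varphi\le M$, we get
\begin{align*}
D^+V&\le-d^\top\big(k\nabla_{xx}\cL\,d+\nabla_{xt}\cL\big)-y^\top\big(kJd+\partial_tF\big)+\varphi\,D^+\vartheta\\
&\le-k\Big[d^\top\nabla_{xx}\cL\,d+\beta\|y\|\vartheta-y^\top F+(1-\beta)\varphi\vartheta\Big]+B\\
&=-k\Big[d^\top\nabla_{xx}\cL\,d+\big(\|y\|\vartheta-y^\top F\big)+(1-\beta)\big(\varphi-\|y\|\big)\vartheta\Big]+B .
\end{align*}
Compare the last bracket with \eqref{eq:split} term by term. Since $\nabla_{xx}\cL\succeq\nabla_{xx}f_0$, $\gamma\le1$, and \eqref{eq:beta} holds, the bracket is at least $\gamma V$. This proves \eqref{eq:decrease}.

\subsection{Proof of Lemma \ref{lem:pred}}\label{ap:pred}

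Choose a KKT multiplier for which the support $\cB$ of $\lambda$ is minimal. Then $F_\cB=0$. Suppose that the rows of $J_\cB$ satisfy a nontrivial linear relation. Since $A$ has full row rank, the relation involves some $i\in\cB$. Adding a suitable multiple of it to the multiplier keeps $\lambda\ge0$ and reduces the support, which is a contradiction. Hence a basis exists. For any basis, the matrix in \eqref{eq:pred} is invertible, because $\nabla_{xx}\cL\succ0$ and $J_\cB$ has full row rank.

Let $E_\cB$ be the set of times at which $\cB$ is selected. These finitely many sets cover $\R_+$, and each has at most countably many isolated points. Let $t_0>0$ be a non-isolated point of $E_\cB$ at which $x^\star$ is differentiable. For $t\in E_\cB$, the point $x^\star(t)$ and the multiplier $y_\cB(t)=-(J_\cB J_\cB^\top)^{-1}J_\cB\nabla_xf_0$ solve
\[
\nabla_xf_0(x,t)+J_\cB(x,t)^\top y_\cB=0,\qquad F_\cB(x,t)=0 .
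\]
By the implicit function theorem, the solutions of this system near $(x^\star(t_0),y_\cB(t_0),t_0)$ form a single $C^1$ curve parametrized by $t$. Its $x$-velocity at $t_0$ is $\pi(t_0)$. Since $x^\star$ is continuous, $y_\cB(t)\to y_\cB(t_0)$ as $t\to t_0$ in $E_\cB$. Thus $(x^\star(t),y_\cB(t))$ lies on this curve for all $t\in E_\cB$ near $t_0$. Taking difference quotients along $E_\cB$ gives $\dot x^\star(t_0)=\pi(t_0)$.

\subsection{Proof of Theorem \ref{thm:feedback}}\label{ap:feedback}

Let $U:=\{(x,t):V>0\}$, and let $k$ denote the gain multiplying $d$ in \eqref{eq:feedback}. The set $U$ is open in $\R^n\times\R_+$, and the vector field is continuous on it.

\emph{Step 1: Convergence of every solution.} While a solution is in $U$, it is $C^1$, and \eqref{eq:decrease} gives
\begin{equation}\label{eq:lyap}
D^+V\le-(1+V)^2/T .
\end{equation}
Thus $V$ decreases on every interval on which it is positive. Being continuous, it cannot leave zero. By \eqref{eq:lyap}, the function $t/T-1/(1+V)$ is nonincreasing while $V>0$. So $V(x(t),t)>0$ implies
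\[
\frac{t-t_0}T<1-\frac1{1+V_0}.
\]
This proves the convergence claim on the interval of existence of any solution.

\emph{Step 2: Boundedness.} Let $V_0>0$. Peano's theorem gives a solution in $U$, and every solution in $U$ extends to one that is maximal in $U$. Its interval $[t_0,t_1)$ lies in $I:=[t_0,t_0+T]$ by Step 1. Whenever $\vartheta\ge V_0$, inequality \eqref{eq:beta} gives
\[
k(1-\beta)\vartheta\ge k\gamma V_0\ge B\ge\|\partial_tF\| ,
\]
so $D^+\vartheta\le0$ by \eqref{eq:viol}. Hence $\vartheta\le C_0:=\max\{\vartheta(x_0,t_0),V_0\}$ throughout. Next, \eqref{eq:coercive} at a minimizer of $W$ gives
\[
d^\top x\le V_0+C_I-f_0(x,t).
\]
By Lemma \ref{lem:bounds}(b), there is $R$ such that the right-hand side is negative when $t\in I$, $\vartheta\le C_0$, and $\|x\|\ge R$. Since $\frac d{dt}\|x\|^2=2k\,d^\top x$, we conclude that $\|x(t)\|\le\max\{R,\|x_0\|\}$.

\emph{Step 3: Continuation.} If $V$ had a positive limit as $t\uparrow t_1$, the solution would stay in a compact subset of $U$ and could be extended. Hence $V\to0$, and \eqref{eq:lyap} gives $V(x(t),t)\ge(t_1-t)/T$. By Step 2 and Lemma \ref{lem:merit}, $B$ and $1/\gamma$ are bounded along the solution, and $\|d\|\le\sqrt{2V}$. Therefore, for some constant $C$,
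\[
\|\dot x(t)\|\le CV^{-1/2}\le C\sqrt{T/(t_1-t)} .
\]
This bound is integrable, so $x$ extends to an absolutely continuous curve on $[t_0,t_1]$. At $t_1$ we have $V=0$, that is, $x(t_1)=x^\star(t_1)$. By Lemma \ref{lem:pred} and absolute continuity, $x^\star$ is itself a solution of \eqref{eq:feedback}. Following it from $t_1$ on gives a solution on $[t_0,\infty)$. The same continuation applies if $V_0=0$, and to any solution that has already reached $V=0$.

\subsection{Proof of Proposition \ref{prop:sharp}}\label{ap:sharp}

At any time at which $g=\delta u$ for a number $u$ with $|u|\le\delta$, we have
\begin{equation}\label{eq:solution}
x^\star=(u,0).
\end{equation}
Indeed, both constraints are active at this point, and stationarity reads $u+\delta(\lambda_1-\lambda_2)=0$ and $\lambda_1+\lambda_2=1$. These equations have a nonnegative solution because $|u|\le\delta$.

Fix $\chi\in C^\infty(\R)$ with $0\le\chi\le1$, support in $(0,1)$, and $\chi=1$ on $[1/3,2/3]$. For $k\ge2$, let $\chi_k(t):=\chi(2^kt-1)$. These functions have disjoint supports in $(0,1)$. The $j$th derivative of $\chi_k$ is $O(2^{jk})$, and $\chi_k=1$ on an interval $I_k$ of length $2^{-k}/3$. Each summand below is defined on $[0,1]$ and extended periodically.

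(a) Choose $\varepsilon_k\in(0,8^{-k}]$ so small that $\varepsilon_k/\omega(\varepsilon_k)\le8^{-k}$. Put
\[
\delta_k:=2^k\varepsilon_k\chi_k,\qquad g_k:=\delta_k^2\sin(t/\varepsilon_k),\qquad \delta:=\sum_k\delta_k,\qquad g:=\sum_kg_k .
\]
The first derivatives of $\delta_k$ and $g_k$ are $O(4^k\varepsilon_k)$, and their second derivatives are $O(4^k)$, with constants depending only on $\chi$. Thus both series converge in $C^1$. Since $\omega$ is concave and nondecreasing, $\min\{s,\varepsilon_k\}\le\omega(s)\varepsilon_k/\omega(\varepsilon_k)$. Over a time step $s$, the increments of $\dot\delta_k$ and $\dot g_k$ are therefore
\[
O\big(4^k\min\{s,\varepsilon_k\}\big)=O\big(2^{-k}\omega(s)\big).
\]
Summing over $k$ gives the required modulus of continuity. By \eqref{eq:solution}, $x_1^\star=2^k\varepsilon_k\sin(t/\varepsilon_k)$ on $I_k$. Its variation there is $2^k\int_{I_k}|\cos(t/\varepsilon_k)|\,dt$, which tends to $2/(3\pi)$ as $k\to\infty$. Hence the total variation over a period is infinite.

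(b) Let $t_k$ be the midpoint of $I_k$, and put
\[
\delta:=\sum_k2^{-k^3}\chi_k,\qquad g:=\sum_k2^{-k^2}(t-t_k)\chi_k .
\]
Both series converge uniformly together with all their derivatives. On $[t_k,t_k+2^{-2k^3}]\subset I_k$ we have $|g|\le\delta^2$, so \eqref{eq:solution} gives $x_1^\star=2^{k^3-k^2}(t-t_k)$. This interval contributes $2^{(r-2)k^3-rk^2}$ to $\int_0^1\|\dot x^\star\|^rdt$. For $r>2$, these contributions are unbounded in $k$.

\end{document}
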